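\documentclass[aps,prx,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Long-time equilibration determines transient thermality\\ only below a size-dependent threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A many-body system is called g-locally thermal when its small subsystems look like parts of a global Gibbs state. Hovhannisyan, Nemati, Henkel, and Anders concluded from simulations that two suddenly coupled harmonic lattices keep this property at all times whenever they eventually equilibrate. We settle this implication analytically. As a size-independent statement it is false: two identical, arbitrarily weakly coupled lattices can thermalize to a common temperature and yet pass through local states of arbitrarily small fidelity with every thermal marginal. It becomes true, for all couplings, temperatures, and interaction ranges, once the residual fluctuations around equilibrium are small compared with $N^{-1/2}$ for full-body coupling, or $N^{-1}$ for arbitrary coupling, where $N$ is the number of sites per lattice. Both exponents are optimal. We also prove two size-independent guarantees of all-time g-local thermality that do not assume equilibration. One of them allows large heat exchange and temperature gradients.
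\end{abstract}

\maketitle

\section{Introduction}

The late-time behavior of closed quadratic many-body systems is well understood. Under broad conditions, their local states relax to those of a generalized Gibbs ensemble (GGE) \cite{Barthel,Cramer,Murthy,Gluza}, in which each normal mode has its own temperature \cite{Sotiriadis,Ruggiero}. Much less is known about the states visited on the way there.

A general rule for this transient regime was proposed by Hovhannisyan, Nemati, Henkel, and Anders \cite{HNHA}. In their setting, two large systems $X=A,B$ are prepared independently in Gibbs states
\begin{equation}
\tau(T_X,H_X):=e^{-H_X/T_X}/\tr e^{-H_X/T_X},
\end{equation}
with $\hbar=k_{\mathrm B}=1$, and are then suddenly coupled. Both soon cease to be Gibbsian. Their small subsystems may nevertheless stay close to marginals of Gibbs states, a property named \textit{g-local thermality}. The main result of Ref.~\cite{HNHA} is that, for harmonic lattices,
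\begin{equation}\label{claim}
\text{local equilibration of $AB$ at long times}\ \Longrightarrow\ \text{g-local thermality of $A$ and $B$ at all times},
\end{equation}
to a good approximation and at any coupling strength. The evidence is numerical, and an analytical argument was left as an open problem. We know of no later proof or counterexample. Here we ask whether \eqref{claim} holds, and how precise the equilibration has to be.

We recall the definitions in Sec.~\ref{sec:glocal} and the model in Sec.~\ref{sec:model}. Section~\ref{sec:fail} gives counterexamples to \eqref{claim}, and Sec.~\ref{sec:equil} gives its correct quantitative form. In Sec.~\ref{sec:ttm} we state conditions for all-time g-local thermality that survive the thermodynamic limit and relate them to the two-temperature model. We conclude in Sec.~\ref{sec:disc}. The appendices contain the proofs.

Our main result is that equilibration controls the transient only at a precision set by the system size. If $\varepsilon$ is the long-time root-mean-square distance of a subsystem from equilibrium, its distance from g-local thermality never exceeds a constant times $\sqrt N\varepsilon$ for full-body coupling, or a constant times $N\varepsilon$ in general. The constants depend only on the size of the subsystem, and neither power of $N$ can be lowered.

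\section{G-local thermality}
\label{sec:glocal}

We use the definitions of Ref.~\cite{HNHA}. For a subsystem $s\subset X$ of $N_s$ sites, the mean force state is $\tau_s^\MF(T):=\tr_{X\setminus s}\tau(T,H_X)$. With the fidelity $\cF(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1^2$ and the Bures distance $\cD=[2(1-\sqrt\cF)]^{1/2}\le\sqrt2$, set
\begin{equation}
\cD_s^{\min}(t):=\inf_T\cD[\rho_s(t),\tau_s^\MF(T)],\qquad
\cF_s^{\max}(t):=\big[1-\cD_s^{\min}(t)^2/2\big]^2 .
\end{equation}
The second quantity is the \textit{degree of g-local thermality} at $s$. The optimal temperature may depend on both $s$ and $t$. Reference~\cite{HNHA} counts a system as g-locally thermal when $\cF_s^{\max}\ge0.97$ on two-site subsystems.

\section{Setup and model}
\label{sec:model}

Each lattice has $N$ unit-mass oscillators, and
\begin{equation}\label{ham}
H_\tot=\tfrac12\mathbf p^\T\mathbf p+\tfrac12\mathbf q^\T V\mathbf q,\qquad
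V=\begin{pmatrix}V_A&W\\W^\T&V_B\end{pmatrix}>0 .
\end{equation}
The uncoupled Hamiltonian $H_0=H_A+H_B$ has potential matrix $V_0=V_A\oplus V_B$. The initial state is $\tau(T_A,H_A)\otimes\tau(T_B,H_B)$ with $T_A,T_B>0$. The state $\rho(t)$ is then a centered Gaussian state, fixed by the covariance matrix $\sigma(t)$ of $\mathbf x=(\mathbf q,\mathbf p)$.

The models of Ref.~\cite{HNHA} are open-ended hypercubic lattices with $N=L^d$ sites and
\begin{equation}\label{model}
V_X=\omega_X^2+g_XK,\qquad K_{\nu\nu'}=\mathrm{dist}(\nu,\nu')^{-\alpha}\ \ (\nu\ne\nu'),\qquad K_{\nu\nu}=0.
\end{equation}
Nearest-neighbor interactions correspond to $\alpha=\infty$. Full-body (FB) coupling means $W=\lambda$. Edge--edge (EE) coupling means that $W$ is $\lambda$ times the projector on one edge.

For FB coupling, diagonalizing $K$ splits both the Hamiltonian and the initial state into $N$ independent pairs of oscillators. The pair belonging to the eigenvalue $\kappa$ has potential matrix
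\begin{equation}\label{block}
V(\kappa)=\begin{pmatrix}V_A(\kappa)&\lambda\\\lambda&V_B(\kappa)\end{pmatrix},\qquad V_X(\kappa)=\omega_X^2+g_X\kappa,
\end{equation}
with eigenvalues $\Omega_\pm(\kappa)^2$. Its covariance matrix is a constant plus oscillations at the eight frequencies
\begin{equation}\label{eight}
\phi_j(\kappa)\in\{\pm2\Omega_+,\ \pm2\Omega_-,\ \pm(\Omega_++\Omega_-),\ \pm(\Omega_+-\Omega_-)\}.
\end{equation}

An overline denotes the infinite-time average. We write $\rho^{\rm eq}$ for the Gaussian state with covariance matrix $\overline\sigma$. It is stationary and shares all quadratic conserved charges with $\rho(0)$, so it is the GGE.

Following Ref.~\cite{HNHA}, we say that a family of lattices with fixed parameters \textit{equilibrates locally} if there is $c_0>0$ with the following property. For every $\epsilon>0$ and every $N_s$ there is a time $t_{\rm eq}$, independent of $L$, such that for all large $L$
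\begin{equation}\label{equil}
\cD[\rho_s(t),\rho^{\rm eq}_s]\le\epsilon\qquad\text{for all $t\in[t_{\rm eq},c_0L]$ and all $s\subset AB$ with $N_s$ sites.}
\end{equation}

\section{Breakdown of all-time g-local thermality}
\label{sec:fail}

We call a nearest-neighbor FB model \textit{regular} if $\lambda\neq0$, $(g_A,g_B)\ne(0,0)$, and $V(\kappa)>0$ for all $\kappa\in[-2d,2d]$. The last condition says that the infinite system is stable and gapped.

\begin{theorem}\label{thm:fail}
Let $\delta>0$.

(a) Take any regular model, in any dimension, and any $T_A$. For all sufficiently large $T_B$, the system equilibrates locally, and yet there is a time $t_*$ at which $\cF_s^{\max}(t_*)\le\delta$ for every $L$ and every nonempty $s\subset A$.

(b) For $d=1,2,3$ there are two identical nearest-neighbor lattices and temperatures $T_A,T_B$ such that the following holds for every sufficiently small FB coupling $\lambda>0$. The system equilibrates locally, and its equilibrium is thermal at $T_{\rm m}=(T_A+T_B)/2$, in the sense that
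\begin{equation}\label{thermaleq}
\cD\big[\rho^{\rm eq}_s,\tr_{AB\setminus s}\tau(T_{\rm m},H_\tot)\big]\le\delta\sqrt{N_s}\quad(s\subset AB),\qquad
\cD\big[\rho^{\rm eq}_s,\tau_s^\MF(T_{\rm m})\big]\le\delta\sqrt{N_s}\quad(s\subset X).
\end{equation}
Nevertheless, there is an $L$-independent time $t_*$ at which $\cF_s^{\max}(t_*)\le\delta$ for all large $L$ and every $s\subset A$ containing the central site.
\end{theorem}

The proof is in Appendix~\ref{app:fail}. Part (a) shows that \eqref{claim} fails without any tuning of the Hamiltonian. The hot lattice exerts a large random force on the cold one, and this broadens the momenta before the positions can respond.

Part (b) shows that \eqref{claim} cannot be repaired by also demanding weak coupling and thermalization. The initial state of each lattice is thermal and the final state is thermal to any prescribed accuracy, so the violation belongs to the transient alone. A mode of frequency $\omega_k$ exchanges energy with its partner at the rate $\lambda/\omega_k$. At an intermediate time the soft modes of $A$ are therefore hot while the stiff ones are still cold. The soft modes carry far more weight in $\av{q_\nu^2}$ than in $\av{p_\nu^2}$, and no single temperature fits both.

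In particular, observing a violation of g-local thermality does not allow one to predict that the system will fail to equilibrate.

\section{Equilibration and system size}
\label{sec:equil}

The equilibration asserted in Theorem~\ref{thm:fail} is a general property of these models.

\begin{proposition}\label{prop:eq}
Every regular model equilibrates locally, for all $T_A,T_B>0$.
\end{proposition}

The mechanism is the familiar dephasing of Refs.~\cite{Barthel,Cramer,Murthy,Gluza}. Appendix~\ref{app:eq} gives a proof that covers open boundaries and the whole window in Eq.~\eqref{equil}.

For large regular lattices, the premise of \eqref{claim} thus always holds. What does carry information is the size of the fluctuations that remain at finite $N$,
\begin{equation}
\varepsilon_s:=\Big(\,\overline{\cD[\rho_s(t),\rho_s^{\rm eq}]^2}\,\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:sharp}
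(a) For every system of the form \eqref{ham}, all $T_A,T_B>0$, and every $s\subset X$,
\begin{equation}\label{boundgen}
\sup_t\cD_s^{\min}(t)\le80\,\sqrt{N_s}\;N\,\varepsilon_s .
\end{equation}
For the FB-coupled models \eqref{model}, in any dimension and for any interaction range,
\begin{equation}\label{boundFB}
\sup_t\cD_s^{\min}(t)\le57\,\sqrt{N_s}\;\sqrt N\,\varepsilon_s .
\end{equation}

(b) Both powers of $N$ are optimal. For every $\delta>0$ there are nearest-neighbor chains with $N$-independent parameters such that $\inf_t\cF_\nu^{\max}(t)\le\delta$ at some site $\nu$ for all large $N$, while for all $s\subset AB$
\begin{equation}
\varepsilon_s\le CN^{-1/2}\quad\text{(an FB example)},\qquad \varepsilon_s\le CN^{-1}\quad\text{(an EE example)}.
\end{equation}
Here $C$ depends only on the parameters and on $N_s$.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. Part (a) is a rigorous form of \eqref{claim}. It holds up to the stability limit of the coupling and at arbitrarily low or high temperature. This uniformity comes from a two-sided comparison of the Bures distance with single-mode occupation numbers (Lemma~\ref{lem:occ}). Part (b) shows that the conditions $\varepsilon_s=o(N^{-1/2})$ and $\varepsilon_s=o(N^{-1})$, which make g-local thermality asymptotically exact, cannot even be relaxed from $o$ to $O$.

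Fluctuations of order $N^{-1/2}$ are typical of quadratic systems, as found by Campos Venuti and Zanardi \cite{CVZ}. Equation~\eqref{boundFB} is a converse statement about what much smaller fluctuations imply. Its proof in fact bounds $\cD[\rho_s(t),\rho_s(0)]$. A subsystem that equilibrates well below the threshold is g-locally thermal because it never moves far from its initial state.

These results do not conflict with the data of Ref.~\cite{HNHA}. The parameter scans shown there use $N=200$ and an equilibration tolerance of $0.02$, which is a fraction of $N^{-1/2}\approx0.07$. They therefore probe the scale singled out by Theorem~\ref{thm:sharp}. Our constants are too large to certify their particular thresholds.

\section{Size-independent guarantees and the two-temperature model}
\label{sec:ttm}

In the thermodynamic limit, equilibration has to be replaced by a different hypothesis. We measure the coupling by
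\begin{equation}
\eta:=\big\|V_A^{-1/2}WV_B^{-1/2}\big\|<1 .
\end{equation}
For the models \eqref{model}, $\eta=|\lambda|/\lambda_{\max}$, where $\lambda_{\max}$ is the stability limit. We measure the temperatures by $\vartheta_X:=\artanh e^{-\omega_0/2T_X}$, where $\omega_0$ is the lowest normal frequency of $H_0$. One always has $|\vartheta_A-\vartheta_B|\le\frac12|\ln(T_A/T_B)|$, and the difference is exponentially small when $T_A,T_B\ll\omega_0$.

\begin{theorem}\label{thm:pos}
The following bounds hold for every system of the form \eqref{ham} and at all times.

(a) For every $s\subset X$,
\begin{equation}\label{posa}
\cD_s^{\min}(t)\le\sqrt{N_s}\,\Big[\ln\frac1{1-\eta}+\frac{|\vartheta_A-\vartheta_B|}{2}\Big].
\end{equation}

(b) Suppose that the normal frequencies of $H_\tot$ lie in $[\omega e^{-r},\omega e^{r}]$ for some $\omega$ and $r$. Let $T_{\max}$ and $T_{\min}$ be the larger and the smaller of $T_A,T_B$, and suppose that $z:=e^r\sqrt{T_{\max}/T_{\min}}\,\tanh(3r/2)<1$. Then, at every single site $\nu$,
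\begin{equation}\label{posb}
\cD_\nu^{\min}(t)\le r+\artanh z .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:pos}. Neither bound contains $N$, and neither assumes translation invariance, short-range interactions, or equilibration. Part (b) permits substantial heat exchange. For small $r$ it requires only $T_{\max}/T_{\min}\ll r^{-2}$, and the local temperature may vary in space and change by a large factor in time. For example, two identical narrow-band lattices almost completely swap their energies [see Eq.~\eqref{swap}], while every site stays g-locally thermal.

The two-temperature model \cite{Allen} assumes that each of two coupled systems has a temperature at every instant. This assumption is known to fail in solids when different phonons heat up at different rates \cite{Waldecker}. Reference~\cite{HNHA} suggested that it can be retained for harmonic lattices if temperature is understood g-locally. Theorem~\ref{thm:pos}(b) proves this for single sites of narrow-band systems. Theorem~\ref{thm:fail}(b) shows that, for wide bands and a large temperature contrast, it can fail however weak the coupling is.

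\smallskip
\textbf{Comparison with ensemble equivalence.---}Local closeness to a Gibbs state also follows from the theorem of Brand\~ao and Cramer \cite{BC}. That theorem requires finite-dimensional sites, exponentially decaying correlations, and a subextensive relative entropy. Theorem~\ref{thm:pos} requires none of these. Local stability results such as Refs.~\cite{Kliesch,Mobus} compare equilibrium states with each other, whereas Theorem~\ref{thm:pos} follows an extensive quench for all times. Unlike those works, it is restricted to harmonic systems.

\section{Discussion}
\label{sec:disc}

We have determined when long-time equilibration implies transient g-local thermality in harmonic lattices. At fixed precision and large size it does not, even if the lattices are weakly coupled and thermalize. It does when the residual fluctuations lie below $N^{-1/2}$ for FB coupling, or $N^{-1}$ in general, and these scales are sharp. Independently of size, g-local thermality is protected by weak coupling together with a small temperature contrast or, at single sites, by a narrow spectrum.

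Some questions remain. Our FB counterexamples use a large temperature contrast, and our EE example equilibrates only in the mean-square sense, as far as we prove. Theorem~\ref{thm:pos} is not informative at the strong couplings of the main figures of Ref.~\cite{HNHA}, so it does not derive the high fidelities seen there. Finally, Theorem~\ref{thm:sharp} relies on the covariance matrix containing only polynomially many frequencies. Anharmonic lattices would need a different argument.

\appendix

\section{FIDELITY AND OCCUPATION NUMBERS}
\label{app:tools}

All states below are centered and Gaussian, with $\Gamma_{jk}:=\av{x_jx_k}$ positive definite. The real part of $\Gamma$ is $\sigma$, and its imaginary part is fixed by the commutation relations. For $b=\mathbf z^\T\mathbf x$ with complex $\mathbf z$, we have $\av{b^\dagger b}=\mathbf z^\dagger\Gamma\mathbf z$ and $\av{bb^\dagger}=\mathbf z^\dagger\Gamma^\T\mathbf z$. We call $b$ a \textit{mode} if $[b,b^\dagger]=1$, and define
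\begin{equation}
n_b:=\av{b^\dagger b},\qquad\theta_b:=\arsinh\sqrt{n_b},\qquad
\Delta(\rho,\rho'):=\sup_b|\theta_b(\rho)-\theta_b(\rho')| .
\end{equation}
For two values $n=\sinh^2\theta$ and $n'=\sinh^2\theta'$,
\begin{equation}\label{ident}
|n-n'|=\sinh|\theta-\theta'|\,\sinh(\theta+\theta')=\tanh|\theta-\theta'|\;\frac{\sinh2\theta+\sinh2\theta'}2 .
\end{equation}
A path of states $\rho_\ell$, $0\le\ell\le1$, has \textit{speed}
\begin{equation}
w:=\sup_b|\dot\theta_b|=\sup_b\frac{|\dot n_b|}{2\sqrt{n_b(n_b+1)}}
\end{equation}
and \textit{length} $\int w\,d\ell$, where the dot is $d/d\ell$. Unitaries generated by quadratic Hamiltonians map modes onto modes, so they preserve lengths. A partial trace only removes modes from the supremum, so it cannot increase lengths.

\begin{lemma}\label{lem:occ}
For states of $N_s$ oscillators:
(i) $\tanh\Delta\le\sqrt3\,\cD$;
(ii) $\cD$ is at most $\sqrt{N_s}$ times the length of any piecewise smooth path joining the two states;
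(iii) $\cD\le\frac\pi2\sqrt{N_s}\,\sinh\Delta$.
\end{lemma}

Earlier bounds on distances between Gaussian states are expressed through covariance matrices \cite{Bittel,Holevo,Chen}. Here we need upper and lower bounds in terms of the same quantity, with constants independent of energy and purity.

\textit{Proof.} (i) Write $\sqrt\cF=\cos\Theta$, so that $\sin\Theta\le\cD=2\sin(\Theta/2)\le\Theta$. Choose purifications with $\av{\psi|\psi'}=\cos\Theta$, and let $O=b^\dagger b$ have means $n$ and $n'$. Then
\[
(n-n')\av{\psi|\psi'}=\av{\psi|(O-n')\psi'}-\av{(O-n)\psi|\psi'} .
\]
Since $(O-n)\psi\perp\psi$ and $(O-n')\psi'\perp\psi'$, this gives Fleming's inequality \cite{Fleming},
\[
|n-n'|\cos\Theta\le\big(\sqrt{\Var_\rho O}+\sqrt{\Var_{\rho'}O}\big)\sin\Theta .
\]
By Wick's theorem and Cauchy--Schwarz, $\Var O=n(n+1)+|\av{bb}|^2\le2n(n+1)=\frac12\sinh^22\theta$. Equation~\eqref{ident} then yields $\tanh|\theta-\theta'|\cos\Theta\le\sqrt2\sin\Theta$. Squaring and adding $\tanh^2|\theta-\theta'|\sin^2\Theta\le\sin^2\Theta$ proves (i).

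(ii) We use two known facts. First, $\Theta\le\frac12\int\sqrt{\mathcal I}\,d\ell$, where $\mathcal I$ is the quantum Fisher information along the path \cite{BraunsteinCaves}. Second, the symmetric logarithmic derivative of a centered Gaussian family is a quadratic form in $\mathbf x$ plus a constant \cite{Monras}. Hence $\mathcal I=(\tr\dot\rho O)^2/\Var O$ for some $O=\mathbf x^\T Y_0\mathbf x$ with $Y_0$ real and symmetric. By Wick's theorem,
\[
\mathcal I=\frac{(\tr Y_0\dot\sigma)^2}{2\tr(Y_0\Gamma Y_0\Gamma^\T)} .
\]
Choose an invertible $Z$ with $Z^\dagger\Gamma^\T Z=1$ and $Z^\dagger\Gamma Z=\diag(\gamma_i)$. Put $J=Z^\dagger\dot\sigma Z$ and $Y=Z^{-1}Y_0(Z^\dagger)^{-1}$. The numerator is $(\tr YJ)^2$ and the denominator is $\sum_{ij}|Y_{ij}|^2(\gamma_i+\gamma_j)$. By Cauchy--Schwarz,
\begin{equation}\label{fisher}
\mathcal I\le\sum_{i,j}\frac{|J_{ij}|^2}{\gamma_i+\gamma_j}.
\end{equation}
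The definition of $w$ gives $|\mathbf z^\dagger\dot\sigma\mathbf z|\le2w(\mathbf z^\dagger\Gamma\mathbf z\;\mathbf z^\dagger\Gamma^\T\mathbf z)^{1/2}$ whenever $[b,b^\dagger]>0$. This extends to all $\mathbf z$ by complex conjugation and continuity. By the arithmetic--geometric mean inequality, $\pm J\le wR$ for $R=\diag(\gamma_j/c+c)$ and any $c>0$. Therefore $\|R^{-1/2}JR^{-1/2}\|\le w$.

Now fix $i$ and take $c=\sqrt{\gamma_i}$, so that $R_{ii}R_{jj}=2(\gamma_i+\gamma_j)$. The $i$th row of $R^{-1/2}JR^{-1/2}$ has norm at most $w$, which means $\sum_j|J_{ij}|^2/(\gamma_i+\gamma_j)\le2w^2$. Summing over the $2N_s$ rows in Eq.~\eqref{fisher} gives $\mathcal I\le4N_sw^2$, and (ii) follows.

(iii) Interpolate the covariance matrices linearly, so that $n_\ell=(1-\ell)n+\ell n'$ for each mode. By Cauchy--Schwarz,
\[
n_\ell(n_\ell+1)=\big[(1-\ell)\sinh^2\theta+\ell\sinh^2\theta'\big]\big[\ell\cosh^2\theta'+(1-\ell)\cosh^2\theta\big]\ge\ell(1-\ell)\sinh^2(\theta+\theta').
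\]
With Eq.~\eqref{ident}, $w\le\sinh\Delta/[2\sqrt{\ell(1-\ell)}]$. The length is thus at most $\frac\pi2\sinh\Delta$, and (ii) applies. $\square$

If $\Gamma'\ge c>0$, Eq.~\eqref{ident} gives $\tanh|\theta-\theta'|\le|n-n'|/\sqrt{n'(n'+1)}\le\|\sigma-\sigma'\|/c$. Use (iii) when the right side is at most $1/2$, and $\cD\le\sqrt2$ otherwise. This yields
\begin{equation}\label{lip}
\cD[\rho,\rho']\le3\sqrt{N_s}\,\|\sigma-\sigma'\|/c .
\end{equation}
Suppose the temperatures are fixed and the spectrum of $V$ stays in a fixed compact subset of $(0,\infty)$. Then Eq.~\eqref{lip} applies to $\rho'=\rho_s^{\rm eq}$ with $c$ independent of $N$ and $s$. Indeed, $\Gamma(0)$ is uniformly positive and the phase-space propagator has a uniformly bounded inverse, so $\Gamma(t)$ and its time average are uniformly positive.

\begin{lemma}\label{lem:speed}
(i) A path of products of thermal states of fixed modes $a_j$ has speed at most $\max_j|\dot\theta_{a_j}|$.
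(ii) A path of Gibbs states at fixed temperature, with varying potential matrix $V_\ell>0$, has speed at most $\chi/2$, where $\chi=\|V_\ell^{-1/2}\dot V_\ell V_\ell^{-1/2}\|$.
(iii) Squeezing a single-mode thermal state, with the squeezing parameter running from $0$ to $\zeta$, gives a path of length at most $\zeta$.
\end{lemma}

\textit{Proof.} In a product of thermal states with occupations $n_j$, a mode $b=\sum_j(u_ja_j+v_ja_j^\dagger)$ has
\begin{equation}\label{nb}
n_b=\sum_j\big[|u_j|^2n_j+|v_j|^2(n_j+1)\big],\qquad n_b+1=\sum_j\big[|u_j|^2(n_j+1)+|v_j|^2n_j\big].
\end{equation}

(i) We have $|\dot n_b|\le2\max_j|\dot\theta_{a_j}|\sum_j(|u_j|^2+|v_j|^2)\sqrt{n_j(n_j+1)}$. By Cauchy--Schwarz, the sum is at most $\sqrt{n_b(n_b+1)}$.

(ii) Let $\beta=1/T$ and $\mathbf G_b(y)=V_\ell^{1/2}\av{e^{yH_\ell}\mathbf q\,e^{-yH_\ell}\,b}$. Duhamel's formula and Wick's theorem give
\begin{equation}\label{duhamel}
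\dot n_b=-\int_0^\beta\mathbf G_{b^\dagger}(y)^\T\,V_\ell^{-1/2}\dot V_\ell V_\ell^{-1/2}\,\mathbf G_b(y)\,dy .
\end{equation}
In the normal modes of $H_\ell$, with frequencies $\Omega_j$,
\[
G_{b,j}(y)=\sqrt{\Omega_j/2}\,\big[v_j(n_j+1)e^{-\Omega_jy}+u_jn_je^{\Omega_jy}\big].
\]
Bound the squared modulus of the bracket by twice the sum of the squared moduli, and use $(n_j+1)(1-e^{-\beta\Omega_j})=n_j(e^{\beta\Omega_j}-1)=1$. With Eq.~\eqref{nb}, this gives
\[
\int_0^{\beta/2}\|\mathbf G_b\|^2dy\le\frac{n_b}2,\qquad\int_{\beta/2}^{\beta}\|\mathbf G_b\|^2dy\le\frac{n_b+1}2 .
\]
For $\mathbf G_{b^\dagger}$ the two right-hand sides are exchanged. Applying Cauchy--Schwarz separately to each half of the integral \eqref{duhamel}, we obtain $|\dot n_b|\le\chi\sqrt{n_b(n_b+1)}$.

(iii) By unitary invariance it suffices to find the speed at zero squeezing. There $\av{a^\dagger a}$ is stationary and $\av{aa}$ changes at the rate $2n+1$ per unit of squeezing. Thus $|\dot n_b|\le2|uv|(2n+1)$. Equation~\eqref{nb} and Cauchy--Schwarz give $\sqrt{n_b(n_b+1)}\ge|uv|(2n+1)$, so the speed is at most $1$. $\square$

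For $V_\ell=V_0+\ell(V-V_0)$ we have $\pm\dot V_\ell\le\eta V_0\le\eta V_\ell/(1-\ell\eta)$. By Lemma~\ref{lem:speed}(ii), for every $T$,
\begin{equation}\label{etapath}
\text{$\tau(T,H_0)$ and $\tau(T,H_\tot)$ are joined by a path of length at most }\ \tfrac12\ln\frac1{1-\eta}.
\end{equation}

The last lemma excludes all temperatures at once. We write $E_T(\omega)=\frac\omega2\coth\frac\omega{2T}$. This function increases with $\omega$ and satisfies $T\le E_T(\omega)\le T+\omega/2$.

\begin{lemma}\label{lem:witness}
Let $Q=\av{q_\nu^2}$ and $P=\av{p_\nu^2}$ at a site $\nu\in X$. If $Q/P\ge\Lambda\,(V_X^{-1})_{\nu\nu}$, or if $P/Q\ge\Lambda\|V_X\|$, then $\cF_s^{\max}\le2\Lambda^{-1/4}$ for every $s\subset X$ containing $\nu$.
\end{lemma}

\textit{Proof.} Let $\mu$ be the spectral probability measure of $V_X^{1/2}$ at $\nu$. The thermal variances are $P_T=\int E_T\,d\mu$ and $Q_T=\int E_T\,\omega^{-2}d\mu$. Clearly $P_T\le\|V_X\|Q_T$. Since $E_T$ increases and $\omega^{-2}$ decreases, Chebyshev's integral inequality gives $Q_T\le(V_X^{-1})_{\nu\nu}P_T$.

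Under either hypothesis, and for every $T$, one of the ratios $Q/Q_T$ and $P/P_T$ is therefore at least $\Lambda^{1/2}$ or at most $\Lambda^{-1/2}$. Measure the corresponding quadrature. This cannot decrease the fidelity, and two centered normal distributions with variance ratio $y$ have fidelity $2\sqrt y/(1+y)\le2\min(y^{1/2},y^{-1/2})$. $\square$

\section{LOCAL EQUILIBRATION OF FULL-BODY COUPLED LATTICES}
\label{app:eq}

Here we prove Proposition~\ref{prop:eq}. The eigenvectors of $K$ are $\prod_{i=1}^d\sqrt{2/(L+1)}\,\sin(k_i\nu_i)$, with $k_i\in\frac{\pi}{L+1}\{1,\dots,L\}$. The eigenvalues are $\kappa(\mathbf k)=2\sum_i\cos k_i$. The oscillating part of the covariance matrix of the pair \eqref{block} is $\sum_{j=1}^8C_j(\kappa)e^{i\phi_j(\kappa)t}$. Because $\Omega_->0$ and $\Omega_+^2-\Omega_-^2\ge2|\lambda|$, no $\phi_j$ vanishes, and all $C_j$ and $\phi_j$ are analytic near $[-2d,2d]$.

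\textit{No $\phi_j$ is constant.} If $\Omega_\pm^2\equiv c$, then $(V_A(\kappa)-c)(V_B(\kappa)-c)\equiv\lambda^2\neq0$. Both factors must then be constant, so $g_A=g_B=0$. If $(\Omega_+\pm\Omega_-)^2\equiv c>0$, the trace and determinant of \eqref{block} give
\[
[V_A(\kappa)-V_B(\kappa)]^2-2c\,[V_A(\kappa)+V_B(\kappa)]+c^2+4\lambda^2\equiv0 .
\]
The $\kappa^2$ coefficient forces $g_A=g_B$, and the $\kappa$ coefficient then forces both to vanish. Regularity excludes both cases.

\textit{Reduction to Fourier integrals.} For an entry $C$ of some $C_j$, let
\[
h_t(\mathbf r)=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,C(\kappa(\mathbf k))\,e^{i\phi_j(\kappa(\mathbf k))t+i\mathbf k\cdot\mathbf r},\qquad\mathbf r\in\mathbb Z^d .
\]
Use $2\sin k\nu\sin k\nu'=\cos k(\nu-\nu')-\cos k(\nu+\nu')$ and Poisson summation in each direction. Every entry of $\sigma(t)-\overline\sigma$ becomes a signed sum of $8\cdot2^d$ expressions of the form
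\begin{equation}\label{images}
\sum_{\mathbf n\in\mathbb Z^d}h_t\big(\mathbf r_0+2(L+1)\mathbf n\big),\qquad r_{0,i}=\nu_i\pm\nu_i' .
\end{equation}
Shifting one integration contour into the complex plane gives $|h_t(\mathbf r)|\le c_1e^{c_2t-c_3\|\mathbf r\|_\infty}$, with positive constants that depend only on the parameters. At most one point in \eqref{images} has $\|\mathbf r\|_\infty<L+1$. For $t\le c_0L$ with $c_0=c_3/(2c_2)$, all the other points together contribute $O(e^{-c_3L/2})$.

\textit{Uniform decay.} It remains to show that $\sup_{\mathbf r}|h_t(\mathbf r)|\to0$ as $t\to\infty$. Fix $k_2,\dots,k_d$. Then $\phi_j$ is a nonconstant, periodic, analytic function of $k_1$, so its second derivative has finitely many zeros. Remove neighborhoods of these zeros of arbitrarily small total length.

On the remaining intervals we use van der Corput's lemma \cite{Stein}: if $|\psi''|\ge a$ on an interval, then $|\int fe^{i\psi}|\le8a^{-1/2}(\|f\|_\infty+\|f'\|_1)$. The term $k_1r_1$ does not affect $\psi''$, so these intervals contribute $O(t^{-1/2})$ uniformly in $r_1$. The $k_1$ integral thus tends to zero uniformly in $\mathbf r$, and dominated convergence handles $k_2,\dots,k_d$.

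All entries of $\sigma(t)-\overline\sigma$ are therefore as small as desired on $[t_{\rm eq},c_0L]$, once $t_{\rm eq}$ and $L$ are large. Equation~\eqref{lip} gives Eq.~\eqref{equil}. $\square$

\section{CONSTRUCTION OF THE COUNTEREXAMPLES}
\label{app:fail}

Here we prove Theorem~\ref{thm:fail}. In both parts, local equilibration follows from Proposition~\ref{prop:eq}.

\subsection{An arbitrary regular model}

The Heisenberg solution is $\mathbf q(t)=\cos(\sqrt Vt)\,\mathbf q+V^{-1/2}\sin(\sqrt Vt)\,\mathbf p$, with $\mathbf p(t)=d\mathbf q(t)/dt$. For $\nu\in A$, the parts of $q_\nu(t)$ and $p_\nu(t)$ that involve the initial operators of $B$ are
\[
-\tfrac12\lambda t^2q_{B,\nu}+O(t^3)\qquad\text{and}\qquad-\lambda t\,q_{B,\nu}+O(t^2).
\]
The remainders are linear forms whose coefficient vectors have the indicated norm, uniformly in $L$.

For $T_B\ge1$, the initial covariance matrix of $B$ lies between two positive constants times $T_B$. The initial operators of $A$ are uncorrelated with those of $B$, and they add a bounded nonnegative amount to each variance. Hence, for small $t$,
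\[
P\ge c\,T_Bt^2,\qquad Q\le C\,(1+T_Bt^4),
\]
with $c,C>0$ independent of $L$, $\nu$, and $T_B$. At $t_*=T_B^{-1/4}$ we get $P/Q\ge(c/2C)\,T_B^{1/2}$. Lemma~\ref{lem:witness} gives $\cF_s^{\max}(t_*)=O(T_B^{-1/8})$, which proves part (a).

\subsection{Identical, weakly coupled lattices}

Take $g_A=g_B=-1$, $\omega_A^2=\omega_B^2=2d+m^2$, and $0<\lambda<m^2$. This model is regular. The sign of $g_X$ is immaterial, since it can be reversed by flipping the coordinates on one sublattice. The uncoupled frequencies are given by $\omega_k^2=m^2+4\sum_i\sin^2(k_i/2)$. The normal modes are $q_\pm=(q_A\pm q_B)/\sqrt2$, with $\Omega_\pm^2=\omega_k^2\pm\lambda$. We abbreviate $E_X=E_{T_X}(\omega_k)$.

Let $\lambda\to0$ with $y=\lambda t/2$ fixed. Then $\Omega_\pm t=\omega_kt\pm y/\omega_k+O(\lambda)$ uniformly in $k$. The amplitudes $\psi_X=\omega_kq_X+ip_X$ of mode $k$ therefore obey
\[
\psi_A(t)=e^{-i\omega_kt}\big[\cos(y/\omega_k)\,\psi_A-i\sin(y/\omega_k)\,\psi_B\big]+O(\lambda).
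\]
Consequently, both $\av{p_A^2}$ and $\omega_k^2\av{q_A^2}$ for this mode equal
\begin{equation}\label{swap}
E_A\cos^2(y/\omega_k)+E_B\sin^2(y/\omega_k)+O(\lambda),
\end{equation}
uniformly in $k$ and $L$.

\textit{Choice of parameters.} Let $I_j=\int\omega_k^{-2j}\,d^dk/(2\pi)^d$. As $m\to0$, the pair $(I_1,I_2)$ scales as $(m^{-1},m^{-3})$ for $d=1$, as $(\ln m^{-1},m^{-2})$ for $d=2$, and as $(1,m^{-1})$ for $d=3$. In each case
\[
\Lambda:=I_2/(5I_1^2)\to\infty .
\]
First fix $m\le1$ with $2\Lambda^{-1/4}\le\delta$. All frequencies are then below $4$. Next take $T_A\ge4$, to be increased below if necessary, and set $T_B=T_A/(m^2I_1)\ge T_A$. This ensures $T_X\le E_X\le\frac32T_X$. The coupling $\lambda$ is chosen last.

\textit{The transient.} Let $t_*=2m/\lambda$, so that $y=m$. Since $m/\omega_k\le1$,
\[
0.7\,m^2/\omega_k^2\le\sin^2(m/\omega_k)\le m^2/\omega_k^2 .
\]
As $L\to\infty$, the spectral measure of $K$ at the central site converges weakly to that of the infinite lattice, because each moment eventually agrees. Averaging Eq.~\eqref{swap} over this measure gives, up to errors that vanish as $\lambda\to0$ and $L\to\infty$,
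\[
Q\ge0.7\,T_Bm^2I_2,\qquad P\le\tfrac32T_A+\tfrac32T_Bm^2I_1=3T_Bm^2I_1,\qquad(V_A^{-1})_{\nu\nu}=I_1 .
\]
Because $0.7/3>1/5$, we have $Q/P\ge\Lambda(V_A^{-1})_{\nu\nu}$ for all small $\lambda$ and large $L$. Lemma~\ref{lem:witness} gives $\cF_s^{\max}(t_*)\le\delta$.

\textit{The equilibrium.} Different $k$ are never correlated, and correlations between the $+$ and $-$ modes average to zero because $\Omega_+\ne\Omega_-$. So $\rho^{\rm eq}$ is a product of thermal states of the normal modes, with the conserved energies
\[
\frac{E_A+E_B}2\Big(1\pm\frac\lambda{2\omega_k^2}\Big).
\]
The state $\tau(T_{\rm m},H_\tot)$ is a product over the same modes, with energies $E_{T_{\rm m}}(\Omega_\pm)$. Both energies equal $T_{\rm m}[1+O(\lambda/m^2)+O(1/T_A)]$.

A mode with energy $E$ and frequency $\Omega$ has $\cosh2\theta=2E/\Omega$, which here is large for large $T_A$. The two values of $\theta$ therefore differ by $O(\lambda/m^2)+O(1/T_A)$, uniformly in $k$ and $L$. Interpolate each $\theta$ linearly and apply Lemmas~\ref{lem:speed}(i) and \ref{lem:occ}(ii). For large $T_A$ and small $\lambda$, this gives the first bound in Eq.~\eqref{thermaleq}, even with $\delta/2$ in place of $\delta$. The second follows by appending the path \eqref{etapath}, since $\eta\le\lambda/m^2$. This proves part (b). $\square$

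\section{FROM LONG-TIME FLUCTUATIONS TO ALL TIMES}
\label{app:sharp}

Here we prove Theorem~\ref{thm:sharp}.

\subsection{The upper bounds}

Suppose that $\sigma(t)$ contains at most $M$ distinct nonzero frequencies, counting both signs. We show that
\begin{equation}\label{master}
\cD[\rho_s(t),\rho_s(0)]\le20\sqrt{N_sM}\,\varepsilon_s\qquad\text{for all }t .
\end{equation}
Since $\rho_s(0)=\tau_s^\MF(T_X)$, the left side bounds $\cD_s^{\min}(t)$. In general the frequencies are $\pm\Omega_j\pm\Omega_l$, formed from $2N$ normal frequencies, so $M=16N^2$ suffices. For FB coupling, Eq.~\eqref{eight} allows $M=8N$. Equations~\eqref{boundgen} and \eqref{boundFB} follow.

If $\sqrt M\varepsilon_s>1/14$, the right side of Eq.~\eqref{master} exceeds $\sqrt2$ and there is nothing to prove. We may thus assume
\[
\xi:=\sqrt{3M}\,\varepsilon_s\le\sqrt3/14 .
\]
Fix a mode $b$ of $s$. Let $\theta(t)$ and $\theta_{\rm eq}$ be its values of $\theta_b$ in $\rho_s(t)$ and $\rho_s^{\rm eq}$. The function $f(t)=n_b(t)-\overline{n_b}$ is a sum of at most $M$ exponentials with distinct frequencies. Cauchy--Schwarz and Parseval's identity give the Nikolskii-type inequality
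\begin{equation}\label{nik}
\sup_t|f|^2\le M\,\overline{f^2}.
\end{equation}
Put $S(\theta)=(\sinh2\theta+\sinh2\theta_{\rm eq})/2$, $\theta_*=\sup_t\theta(t)$, and $x=\theta_*-\theta_{\rm eq}\ge0$. By Eq.~\eqref{ident} and Lemma~\ref{lem:occ}(i),
\[
|f(t)|=S(\theta(t))\,\tanh|\theta(t)-\theta_{\rm eq}|\le S(\theta_*)\,\sqrt3\,\cD[\rho_s(t),\rho_s^{\rm eq}] .
\]
Inserting this in the right side of Eq.~\eqref{nik}, we find for all $t$
\begin{equation}\label{self}
S(\theta(t))\,\tanh|\theta(t)-\theta_{\rm eq}|\le\xi\,S(\theta_*).
\end{equation}
Letting $\theta(t)\to\theta_*$ gives $\tanh x\le\xi$.

If $\theta_{\rm eq}\le x$, then $|\theta(t)-\theta_{\rm eq}|\le x$ at all times. If $\theta_{\rm eq}>x$, then
\[
\frac{S(\theta_*)}{S(\theta(t))}\le\frac{S(\theta_*)}{S(0)}=1+\cosh2x+\coth(2\theta_{\rm eq})\sinh2x\le1+2\cosh2x\le1+2\,\frac{1+\xi^2}{1-\xi^2}<3.07,
\]
and we use Eq.~\eqref{self}. In both cases $\tanh|\theta(t)-\theta_{\rm eq}|\le3.07\,\xi<0.38$.

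This holds for every mode, so $\sinh\Delta(\rho_s(t),\rho_s^{\rm eq})\le3.33\,\xi$. Lemma~\ref{lem:occ}(iii) gives $\cD[\rho_s(t),\rho_s^{\rm eq}]\le10\sqrt{N_sM}\,\varepsilon_s$ at all times, including $t=0$. The triangle inequality yields Eq.~\eqref{master}.

\subsection{Optimality for full-body coupling}

Take the chains of Theorem~\ref{thm:fail}(b) with $d=1$ and fixed $\lambda$. Every entry of $\sigma(t)-\overline\sigma$ is a sum of $8N$ exponentials $e^{i\phi_j(k)t}$ with coefficients $O(1/N)$. The functions $\Omega_\pm$, $\Omega_++\Omega_-$, and $\Omega_+-\Omega_-=2\lambda/(\Omega_++\Omega_-)$ are strictly monotonic for $k\in(0,\pi)$. Hence at most eight terms share any frequency, and the mean square of the entry is $O(1/N)$. Equation~\eqref{lip} gives $\varepsilon_s=O(N^{-1/2})$.

\subsection{Optimality for edge--edge coupling}

Take $d=1$, $g_A=g_B=\lambda=-1$, $\omega_A^2=\omega_B^2=2+m^2$ with $m\le1$, and $T_A=T_B=T=4$. The quench joins the two chains into one uniform chain of $2N$ sites. Its normal frequencies are
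\[
\Omega_j=\sqrt{m^2+4\sin^2\frac{\pi j}{2(2N+1)}},\qquad j=1,\dots,2N,
\]
and all components of its normalized eigenvectors are $O(N^{-1/2})$.

As analytic functions of $m^2$, the $\Omega_j$ have distinct branch points and are thus linearly independent. Each nontrivial rational relation among them holds for at most countably many $m$. After discarding a countable set of values of $m$, the $\Omega_j$ are therefore rationally independent for every $N$.

Let $\sigma_G$ be the covariance matrix of $\tau(T,H_\tot)$, which is stationary. The nonzero blocks of $\sigma(0)-\sigma_G$ have the form $F(V_0)-F(V)$, with $F$ smooth on $[m^2,m^2+4]$. Between eigenvectors of $V_0$ and of $V$, the matrix elements of $F(V_0)-F(V)$ are those of $V_0-V$ times difference quotients of $F$. Since $V_0-V$ has Hilbert--Schmidt norm $\sqrt2$,
\begin{equation}\label{HS}
\|\sigma(0)-\sigma_G\|_{\rm HS}=O(1).
\end{equation}

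Now expand in the creation and annihilation operators of the normal modes. This change of basis and its inverse are uniformly bounded. An entry of $\sigma(t)-\sigma_G$ becomes a sum of exponentials with frequencies $\pm\Omega_j\pm\Omega_l$. Each coefficient is $O(1/N)$ times one matrix element of $\sigma(0)-\sigma_G$ in the new basis.

By rational independence, at most two terms share a nonzero frequency. Equation~\eqref{HS} then bounds the mean square of the oscillating part by $O(N^{-2})$, and Eq.~\eqref{lip} gives $\varepsilon_s=O(1/N)$. The $4N$ terms of zero frequency sum to $O(N^{-1/2})$ by Cauchy--Schwarz. So the entries of $\overline\sigma-\sigma_G$ tend to zero.

Let $\nu$ be the contact site of $A$. It lies at the center of the joined chain, so
\[
\lim_{N\to\infty}\overline Q/\overline P=\frac{\int E_T(\omega_k)\,\omega_k^{-2}\,dk}{\int E_T(\omega_k)\,dk}\ge\tfrac23I_1 .
\]
The function $Q(t)-(\overline Q/\overline P)P(t)$ is a real trigonometric polynomial with zero mean. Hence $Q(t)/P(t)\ge\overline Q/\overline P$ at some time.

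Within $A$, however, $\nu$ is an end site, and $(V_A^{-1})_{\nu\nu}\le[(2-K)^{-1}]_{\nu\nu}=N/(N+1)<1$. For large $N$, Lemma~\ref{lem:witness} thus applies with $\Lambda=I_1/2$, which diverges as $m\to0$. This completes the proof of Theorem~\ref{thm:sharp}. $\square$

\section{PROOF OF THE SIZE-INDEPENDENT BOUNDS}
\label{app:pos}

Here we prove Theorem~\ref{thm:pos}.

\subsection{Arbitrary subsystems}

A thermal mode of frequency $\Omega$ has $\theta=\artanh e^{-y}$ with $y=\Omega/2T$. Therefore $\partial\theta/\partial\ln T=y/(2\sinh y)$, which is at most $1/2$ and decreases with $\Omega$. This proves $|\vartheta_A-\vartheta_B|\le\frac12|\ln(T_A/T_B)|$. It also shows that, under a change of temperature, no normal mode of $H_0$ moves faster than a mode of frequency $\omega_0$.

Define $T$ by $\artanh e^{-\omega_0/2T}=(\vartheta_A+\vartheta_B)/2$. Bring both temperatures to $T$ simultaneously, varying $\vartheta_A$ and $\vartheta_B$ linearly. By Lemma~\ref{lem:speed}(i), this joins $\rho(0)$ to $\tau(T,H_0)$ by a path of length at most $|\vartheta_A-\vartheta_B|/2$.

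With $U=e^{-iH_\tot t}$, consider the three-step path
\[
\rho(t)=U\rho(0)U^\dagger\ \to\ U\tau(T,H_0)U^\dagger\ \to\ U\tau(T,H_\tot)U^\dagger=\tau(T,H_\tot)\ \to\ \tau(T,H_0).
\]
By unitary invariance and Eq.~\eqref{etapath}, its length is at most $|\vartheta_A-\vartheta_B|/2+\ln[1/(1-\eta)]$. Its restriction to $s$ is no longer, and it joins $\rho_s(t)$ to $\tau_s^\MF(T)$. Lemma~\ref{lem:occ}(ii) gives Eq.~\eqref{posa}.

\subsection{Single sites}

The spectrum of $V$ lies in $[\omega^2e^{-2r},\omega^2e^{2r}]$, and so do the spectra of its diagonal blocks. Put $\mathcal S=(V/\omega^2)^{-1/4}\oplus(V/\omega^2)^{1/4}$, and define $\mathcal S_0$ in the same way from $V_0$. These matrices and their inverses have norm at most $e^{r/2}$.

The scaled quadratures $(\sqrt\omega\,\mathbf q,\mathbf p/\sqrt\omega)$ at time $t$ are obtained from the initial normal-mode quadratures of $H_0$ by the symplectic matrix $\mathcal S\,\mathcal O(t)\,\mathcal S^{-1}\mathcal S_0\,\mathcal O_0$. Here $\mathcal O(t)$ and $\mathcal O_0$ are orthogonal and symplectic, so the product has norm at most $e^{3r/2}$. In its Euler (Bloch--Messiah) decomposition into passive transformations and single-mode squeezers \cite{Weedbrook}, every squeezing parameter is then at most $3r/2$.

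It follows that the site mode $a=(\omega q_\nu+ip_\nu)/\sqrt{2\omega}$ evolves into
\[
a(t)=\sum_j(u_ja_j+v_ja_j^\dagger),\qquad\sum_j|u_j|^2-1=\sum_j|v_j|^2\le\sinh^2(3r/2),
\]
where the $a_j$ are the normal modes of $H_0$. These are initially uncorrelated and thermal, with occupations $n_j$.

Let $\Sigma_u=\sum_j|u_j|^2(n_j+\frac12)$ and $\Sigma_v=\sum_j|v_j|^2(n_j+\frac12)$. Since $y\coth y$ increases with $y$, the ratio of any two of the numbers $n_j+\frac12$ is at most $e^{2r}T_{\max}/T_{\min}$. Hence $\Sigma_v/\Sigma_u\le z^2$. Moreover, at time $t$,
\[
\av{a^\dagger a}+\tfrac12=\Sigma_u+\Sigma_v,\qquad|\av{aa}|=\Big|\sum_ju_jv_j(2n_j+1)\Big|\le2\sqrt{\Sigma_u\Sigma_v}.
\]
The state of the site is a squeezed thermal state. Its squeezing parameter satisfies
\[
\tanh2\zeta=\frac{|\av{aa}|}{\av{a^\dagger a}+1/2}\le\frac{2z}{1+z^2},
\]
so $\zeta\le\artanh z$. By Lemmas~\ref{lem:speed}(iii) and \ref{lem:occ}(ii), $\rho_\nu(t)$ is within $\artanh z$ of the thermal state of an oscillator of frequency $\omega$, at some temperature $T_\nu(t)$.

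That thermal state is the marginal at $\nu$ of a Gibbs state of $X$ with potential matrix $\omega^2$. Deform the potential along $V_\ell=\omega^2(V_X/\omega^2)^\ell$, for which $\chi\le2r$. By Lemma~\ref{lem:speed}(ii), this path has length at most $r$, and its restriction to $\nu$ ends at $\tau_\nu^\MF(T_\nu(t))$. Lemma~\ref{lem:occ}(ii) and the triangle inequality give Eq.~\eqref{posb}. $\square$

\begin{thebibliography}{99}

\bibitem{HNHA} K.~V. Hovhannisyan, S. Nemati, C. Henkel, and J. Anders, Long-time equilibration can determine transient thermality, PRX Quantum \textbf{4}, 030321 (2023), arXiv:2212.00698.

\bibitem{Barthel} T. Barthel and U. Schollw\"ock, Dephasing and the steady state in quantum many-particle systems, Phys. Rev. Lett. \textbf{100}, 100601 (2008).

\bibitem{Cramer} M. Cramer and J. Eisert, A quantum central limit theorem for non-equilibrium systems: Exact local relaxation of correlated states, New J. Phys. \textbf{12}, 055020 (2010).

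\bibitem{Murthy} C. Murthy and M. Srednicki, Relaxation to Gaussian and generalized Gibbs states in systems of particles with quadratic Hamiltonians, arXiv:1809.03681.

\bibitem{Gluza} M. Gluza, J. Eisert, and T. Farrelly, Equilibration towards generalized Gibbs ensembles in non-interacting theories, arXiv:1809.08268.

\bibitem{Sotiriadis} S. Sotiriadis, P. Calabrese, and J. Cardy, Quantum quench from a thermal initial state, EPL \textbf{87}, 20002 (2009).

\bibitem{Ruggiero} P. Ruggiero, L. Foini, and T. Giamarchi, Large-scale thermalization, prethermalization and impact of the temperature in the quench dynamics of two unequal Luttinger liquids, arXiv:2006.16088.

\bibitem{CVZ} L. Campos Venuti and P. Zanardi, Gaussian equilibration, arXiv:1208.1121.

\bibitem{Allen} P.~B. Allen, Theory of thermal relaxation of electrons in metals, Phys. Rev. Lett. \textbf{59}, 1460 (1987).

\bibitem{Waldecker} L. Waldecker, R. Bertoni, R. Ernstorfer, and J. Vorberger, Electron-phonon coupling and energy flow in a simple metal beyond the two-temperature approximation, Phys. Rev. X \textbf{6}, 021003 (2016).

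\bibitem{BC} F.~G.~S.~L. Brand\~ao and M. Cramer, Equivalence of statistical mechanical ensembles for non-critical quantum systems, arXiv:1502.03263.

\bibitem{Kliesch} M. Kliesch, C. Gogolin, M.~J. Kastoryano, A. Riera, and J. Eisert, Locality of temperature, Phys. Rev. X \textbf{4}, 031019 (2014).

\bibitem{Mobus} T. M\"obus, J. S\'anchez-Segovia, \'A.~M. Alhambra, and \'A. Capel, Stability of thermal equilibrium in long-range quantum systems, arXiv:2506.16451.

\bibitem{Bittel} L. Bittel, F.~A. Mele, A.~A. Mele, S. Tirone, and L. Lami, Optimal estimates of trace distance between bosonic Gaussian states and applications to learning, arXiv:2411.02368.

\bibitem{Holevo} A.~S. Holevo, On estimates of the Bures distance between bosonic Gaussian states, arXiv:2412.04875.

\bibitem{Chen} S. Chen, A.~A. Mele, F.~A. Mele, and J. Preskill, When are bosonic Gaussian states classical to learn?, arXiv:2609.26705.

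\bibitem{Fleming} The inequality is due to G.~N. Fleming; see G. Gr\"ubl and L. Ostermann, arXiv:1204.2998, Sec.~4.

\bibitem{BraunsteinCaves} S.~L. Braunstein and C.~M. Caves, Statistical distance and the geometry of quantum states, Phys. Rev. Lett. \textbf{72}, 3439 (1994).

\bibitem{Monras} A. Monras, Phase space formalism for quantum estimation of Gaussian states, arXiv:1303.3682.

\bibitem{Stein} E.~M. Stein, \textit{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals} (Princeton University Press, 1993), Chap.~VIII.

\bibitem{Weedbrook} C. Weedbrook \textit{et al.}, Gaussian quantum information, Rev. Mod. Phys. \textbf{84}, 621 (2012).

\end{thebibliography}

\end{document}
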